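\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{eg}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
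\newcommand{\bh}{\mathbf{h}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Complete Martingale Representation\\ for Degenerate $G$-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Peng's complete representation, including its second order term,
for Markovian backward equations driven by a $G$-Brownian motion.
The data are Lipschitz, the diffusion coefficient is locally $C^{1,\alpha}$,
and the forward equation may degenerate in an arbitrary way.
The second order term is a locally bounded Borel function of the state,
the same under all volatility models.
The result is false for H\"older continuous payoffs.
It rests on an interior estimate for degenerate convex equations:
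a Lipschitz bound on the solution implies a bound on its
second derivatives in the directions of the noise.
\end{abstract}

\section{Introduction}

Peng's $G$-expectation \cite{Peng1,Peng} is a sublinear expectation under which
the covariance rate of the canonical process $B$ is only known to lie in a set $\Theta$.
Its financial counterpart is the superhedging price of Denis \& Martini \cite{DM},
and the two theories were linked by Denis, Hu \& Peng \cite{DHP}.
It is generated by the equation $\partial_tu+G(D^2u)=0$, where
\begin{equation}\label{e.G}
G(\gamma):=\frac12\max_{a\in\Theta}\ \gamma:a,\qquad \gamma:a:=\tr[\gamma a].
\end{equation}
Throughout, $\Theta$ is a compact convex set of positive definite
$d\times d$ matrices, for instance an interval
$[\underline a,\overline a]$ with $\underline a>0$. The time horizon is $1$.

Following the work of Xu \& Zhang \cite{XZ} on symmetric martingales,
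Soner, Touzi \& Zhang \cite{STZ} and Song \cite{Song11} proved the decomposition
\[
\E^G_t[\xi]=\E^G[\xi]+\int_0^tH_s\cdot dB_s-K_t,
\]
in which $-K$ is a non-increasing $G$-martingale. This does not describe $K$.
When $\xi=\varphi(B_1)$, It\^o's formula gives more, namely
\begin{equation}\label{e.peng}
K_t=\int_0^tG(\eta_s)\,ds-\frac12\int_0^t\eta_s:d\la B\ra_s ,
\end{equation}
where $\eta$ is the Hessian of the price. Peng asked for which claims this
\emph{complete} representation holds; see \cite{PSZ}.
The process $\eta$ is the exposure of the claim to realized variance.
It is the component $\Gamma$ of the second order backward equations of \cite{CSTV},
which is replaced by $K$ in the later formulation \cite{STZ2}.
The possible singularity of $K$ is also the reason for an approximation argument
in the contract theory of \cite{CPT}.

Song \cite{Song12} proved that $\eta$ is unique in the closure $\cM^1_G$ of the step processes.
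Peng, Song \& Zhang \cite{PSZ} obtained \eqref{e.peng} on the closure of the
cylinder claims under a stronger metric, for models whose
covariance stays away from the boundary of $\Theta$.
Recently Song \cite{Song26} constructed a non-increasing $G$-martingale which has no
representation with $\eta\in\cM^1_G$.

Here we answer the question for Lipschitz data in the Markovian framework of
Hu, Ji, Peng \& Song \cite{HJPS2}. Let $\xi=\varphi(X_1)$, where $X$ is the $\R^n$-valued solution of
\begin{equation}\label{e.sde}
dX_t=b(X_t)\,dt+h(X_t):d\la B\ra_t+\sigma(X_t)\,dB_t .
\end{equation}
We assume that $\varphi,b,h,\sigma$ are Lipschitz and that $D\sigma$ is locally H\"older continuous.
Neither ellipticity nor H\"ormander's condition is imposed. Hence $X$ may contain time averages,
realized covariances, iterated integrals and gains from trading.
Theorem \ref{t.main} shows that \eqref{e.peng} holds quasi surely with
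\[
\eta_t=\gamma(t,X_t),\qquad |\gamma(t,x)|\le \frac{C_R}{\sqrt{1-t}}\quad\text{for }|x|\le R,
\]
for a Borel function $\gamma$ which does not depend on the model.
The same is true for backward equations with Lipschitz generators.
Examples show that $\varphi$ cannot be merely H\"older continuous, that the rate is optimal, and that
$\eta$ cannot in general be taken in $\cM^1_G$.
We do not know whether the condition on $D\sigma$ can be removed,
and we do not treat general path dependent claims.

The difficulty lies in the associated equation. Through the term $h:d\la B\ra$, the volatility
controls the drift of $X$ in directions which the noise need not reach.
For $\sigma=0$ one obtains first order Bellman equations, so the solutions are in general not $C^1$
and no estimate of Evans--Krylov type is available.
For degenerate Bellman equations, Krylov \cite[Chapter 4]{Krylov80} bounds the second derivatives
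in the directions of the noise. His proof propagates the semiconvexity of the data and therefore
needs two derivatives of them; see also \cite{Zhou,HJL}.
Theorem \ref{t.interior} gives such a bound in terms of the Lipschitz norm of the solution.

The proof of this bound is a coupling argument. We shift and rotate the driving noise,
as in Krylov's method of quasiderivatives \cite{Krylov04,Zhou}.
Our perturbations, however, have finite size, and they start and end near zero.
The rotation cancels the L\'evy area created by the shift; couplings of such areas go back to \cite{BCK}.
Each of these loops compares the second derivative on two consecutive ranges of time scales,
without any loss in the constant.
When the scales decrease doubly exponentially, the errors are summable.
The function $\gamma$ is then found by a blow-up argument. It uses Preiss's principle that
translates of tangents are tangents \cite{Preiss}, in the spirit of the tangent
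fields of Alberti, Cs\"ornyei \& Preiss \cite{ACP}.

Section \ref{s.G} recalls the forward-backward equations.
Section \ref{s.pde} introduces the degenerate equations and some elementary facts about them.
The main results are stated and proved in Section \ref{s.main}.
The Appendix contains an approximation argument and the examples.

\subsection{Notation and spaces}

\begin{itemize}\itemsep0pt
\item $\Sy_d$ is the set of symmetric $d\times d$ matrices. Matrices carry the Euclidean norm.
\item $O_R$ is the closed ball of radius $R$ around the origin.
\item $\sigma_i$ is the $i$-th column of $\sigma$, and
$S_x[J]:=\sum_{i,j}J_{ij}\,D\sigma_j(x)\sigma_i(x)$ for a square matrix $J$.
\item $\cP$, $\PP^a$ and $\hat a$ are defined in Section \ref{s.G}, and $\E^a:=\E^{\PP^a}$.
\item $\cM^1_G$ is the closure, under the norm $\E^G[\int_0^1|\eta_t|dt]$, of the adapted step processes
whose values are bounded Lipschitz functions of finitely many $B_{t_i}$.
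\item For a random variable, $\xi=\cO(r)$ means that $\|\xi\|_{L^k}\le C_kr$ for every $k<\infty$.
\item Constants $C$, $C_R$ may change from line to line.
\end{itemize}

\section{Markovian equations of Hu, Ji, Peng \& Song \cite{HJPS1,HJPS2}}\label{s.G}

Let $B$ be the canonical process on $\{\omega\in C([0,1],\R^d):\omega_0=0\}$, with filtration $(\cF_t)$.
Let $\cP$ be the set of measures under which $B$ is a martingale and
$d\la B\ra_t=\hat a_t\,dt$ with $\hat a_t\in\Theta$.
For $a\in\Theta$, the measure with $\hat a\equiv a$ is denoted by $\PP^a$.
A property holds \emph{quasi surely} (q.s.) if it holds almost surely under each $\PP\in\cP$.
We recall from \cite{DHP,STZ} that $\E^G=\sup_{\PP\in\cP}\E^\PP$, and that under each $\PP\in\cP$
the $G$-stochastic integrals are It\^o integrals.

\begin{assum}\label{a.data}
The functions $b$ and $h_{ij}=h_{ji}:\R^n\to\R^n$, $\sigma:\R^n\to\R^{n\times d}$, $\varphi:\R^n\to\R$
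and $(f,g):\R^n\times\R\times\R^d\to\R\times\Sy_d$ are Lipschitz continuous.
Moreover, $D\sigma$ is locally $\alpha$-H\"older continuous for some $\alpha\in(0,\frac12]$.
\end{assum}

We write $h:a=\sum a_{ij}h_{ij}$ and $h\cdot p=(h_{ij}\cdot p)_{ij}$.
Time may be included as a coordinate of the state.
Given an initial condition $X_{t_0}=x_0$, consider \eqref{e.sde} together with
\begin{equation}\label{e.bsde}
Y_t=\varphi(X_1)+\int_t^1f(X_s,Y_s,H_s)\,ds+\int_t^1g(X_s,Y_s,H_s):d\la B\ra_s
-\int_t^1H_s\cdot dB_s+K_1-K_t .
\end{equation}

\begin{thm}[\cite{HJPS1,HJPS2}]\label{t.HJPS}
The system \eqref{e.sde}, \eqref{e.bsde} has a unique solution $(X,Y,H,K)$, with moments of all orders
under $\E^G$, such that $K_{t_0}=0$ and $-K$ is a continuous non-increasing $G$-martingale.
Moreover $Y_t=u(t,X_t)$, where $u$ is the unique continuous viscosity solution with linear growth of
\begin{equation}\label{e.Gpde}
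\partial_tu+G\big(\sigma^TD^2u\,\sigma+2h\cdot Du+2g(x,u,\sigma^TDu)\big)+b\cdot Du+f(x,u,\sigma^TDu)=0
\end{equation}
with $u(1,\cdot)=\varphi$.
\end{thm}

We shall use the It\^o--Taylor expansion in the following form.

\begin{lem}\label{l.taylor}
Let $dU=c\,dW+\beta\,dt$, $U_0=0$, where $W$ is a Brownian motion, $c$ is bounded and
$\int_0^t\|\beta_s\|_{L^k}ds\le C_k\sqrt t$ for all $k$.
Let $dX=\sigma(X)dU+\mu\,dt$ with $\mu_t=\cO(1)$ and $X_t-x=\cO(\sqrt t)$.
Suppose that $\sigma$ is Lipschitz and that
$|\sigma(x')-\sigma(x)-D\sigma(x)(x'-x)|\le C|x'-x|^{1+\alpha}$ for all $x'$. Then, for $t\le1$,
\[
X_t=x+\sigma(x)U_t+S_x\Big[\int_0^tU\,dU^T\Big]+\int_0^t\mu_s\,ds+\cO(t^{1+\alpha/2}).
\]
\end{lem}

\begin{proof}
If $\psi_s=\cO(s^\nu)$ with $\nu\ge0$, then $\int_0^t\psi\,dU=\cO(t^{\nu+1/2})$ by the inequalities of
Burkholder and H\"older. Hence $X_s-x-\sigma(x)U_s=\cO(s)$, and so
$\sigma_j(X_s)-\sigma_j(x)-D\sigma_j(x)\sigma(x)U_s=\cO(s^{(1+\alpha)/2})$.
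Integrate this against $dU^j$ and sum over $j$.
\end{proof}

\section{Degenerate convex equations}\label{s.pde}

In this section $\sigma$ takes values in $\R^{n\times m}$. We consider
\begin{equation}\label{e.pde}
\partial_tu+F\big(x,u,\sigma^TDu,Du,\sigma^TD^2u\,\sigma\big)=0,
\end{equation}
where $F=F(x,y,z,p,\gamma)$ with $\gamma\in\Sy_m$. The functions $\sigma$, $F$ and $u$ are smooth,
but the estimates will depend only on $n,m,\alpha$ and on the constant $N\ge1$ below.

\begin{assum}\label{a.F}
For $x\in O_1$ and $t\in[0,1]$ the following hold.
\begin{enumerate}\itemsep0pt
\item[(i)] $\|\sigma\|_{C^{1,\alpha}(O_1)}\le N$, where $\alpha\in(0,\frac12]$.
\item[(ii)] $F$ is convex in $(p,\gamma)$, $N^{-1}I_m\le2F_\gamma\le NI_m$, and
\[
|F(x,0,0,0,0)|+|F_y|+|F_z|+|F_p|\le N,\qquad |F_x|\le N(1+|p|+|\gamma|).
\]
\item[(iii)] $u$ solves \eqref{e.pde} and $|u|+|\partial_tu|+|Du|\le N$.
\end{enumerate}
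\end{assum}

There is no condition on the rank of $\sigma$, and $F_p$ need not lie in its range. We set
\[
p:=Du,\qquad Z:=\sigma^Tp,\qquad q:=D^2u\,\sigma,\qquad \Gamma:=\sigma^Tq,\qquad
M:=\max_{[0,1]\times O_1}|\Gamma| .
\]
With the derivatives of $F$ evaluated along $u$, the linearized operator is
\[
\cL:=\partial_t+\tfrac12\,\sigma a\sigma^T:D^2+\mu\cdot D,\qquad a:=2F_\gamma,\quad \mu:=F_p+\sigma F_z .
\]
Differentiating \eqref{e.pde} in a direction $v\in\R^n$ gives
\begin{equation}\label{e.Lp}
v\cdot\cL p=-\tr\big[q^T(\partial_v\sigma)a\big]-v\cdot w,\qquad
v\cdot w:=F_x\cdot v+F_y\,p\cdot v+F_z\cdot(\partial_v\sigma)^Tp .
\end{equation}
Under Assumption \ref{a.F} we have $|w|\le C(1+|\Gamma|)\le C(1+|q|)$. Therefore
\begin{equation}\label{e.Lp2}
\cL|p|^2=\tr[qaq^T]+2p\cdot\cL p\ge C^{-1}|q|^2-C .
\end{equation}

\begin{lem}\label{l.basic}
Let Assumption \ref{a.F} hold, $x,x'\in O_{1/4}$ and $|y|\le1/(4N)$.
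Let a prime denote evaluation at $(t,x')$ instead of $(t,x)$. Then
\begin{gather}
|u(t,x+\sigma(x)y)-u-Z\cdot y|\le C(1+M)|y|^2,\label{e.hor}\\
\cE:=(\partial_tu'-\partial_tu)+\tfrac12a:(\Gamma'-\Gamma)+\mu\cdot(p'-p)\le C(1+M)|x'-x|^{1/2}.\label{e.E}
\end{gather}
\end{lem}

\begin{proof}
Let $\dot x_s=\sigma(x_s)y$, $x_0=x$. Then
$\frac{d^2}{ds^2}u(t,x_s)=y\cdot\Gamma y+p\cdot S_{x_s}[yy^T]$ and $|x_1-x-\sigma(x)y|\le C|y|^2$.
This proves \eqref{e.hor}. Applying it at $x$ and $x'$ with $|y|=|x'-x|^{1/2}/(4N)$, we find
$|Z'-Z|\le C(1+M)|x'-x|^{1/2}$.
Hence, up to errors of this size, $\partial_tu'$ equals $-F(x,u,Z,p',\Gamma')$ and $\sigma F_z\cdot(p'-p)$ vanishes.
By convexity,
\[
-F(x,u,Z,p',\Gamma')\le\partial_tu-F_p\cdot(p'-p)-\tfrac12a:(\Gamma'-\Gamma),
\]
and \eqref{e.E} follows.
\end{proof}

Finally, the form of \eqref{e.pde} is preserved by the scaling
\begin{equation}\label{e.scale}
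\begin{gathered}
\tilde u(t,x)=r^{-1}\big[u(t_0+r^2t,x_0+rx)-u(t_0,x_0)\big],\qquad \tilde\sigma(x)=\sigma(x_0+rx),\\
\tilde F(x,y,z,p,\gamma)=rF\big(x_0+rx,\,u(t_0,x_0)+ry,\,z,\,p,\,\gamma/r\big),\qquad 0<r\le1.
\end{gathered}
\end{equation}
Here $D\tilde u=Du$, $\partial_t\tilde u=r\partial_tu$ and $\tilde\Gamma=r\Gamma$.
If the cylinder $[t_0,t_0+r^2]\times(x_0+O_r)$ lies in $[0,1]\times O_1$, then
Assumption \ref{a.F} remains true with $3N^2$ in place of $N$.

\section{The complete representation theorem}\label{s.main}

Suppose for a moment that the solution $u$ of \eqref{e.Gpde} is smooth.
Then It\^o's formula gives \eqref{e.peng}, and $\eta$ is the argument of $G$ in \eqref{e.Gpde}.
In general there are two obstacles. First, $K$ could have a singular part.
We exclude this by an estimate on $\sigma^TD^2u\,\sigma$.
Second, under some models $X$ may spend all of its time in the set where $u$ is not differentiable.
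Derivatives defined almost everywhere are therefore not enough, and $\gamma$ has to be constructed at every point.

\subsection{Main results}

\begin{thm}\label{t.main}
Let Assumption \ref{a.data} hold. There exist a continuous function $Z:[0,1)\times\R^n\to\R^d$,
a Borel function $\gamma:[0,1)\times\R^n\to\Sy_d$ and constants $C_R$ with the following properties.

\noindent{\rm(i)} For $|x|\le R$, $t<1$, $t'\in[0,1]$ with $|t'-t|\le(1-t)/2$, and all $x'\in\R^n$, $y\in\R^d$,
\begin{equation}\label{e.expansion}
|u(t',x')-u(t,x)-Z(t,x)\cdot y|\le\frac{C_R}{\sqrt{1-t}}\Big(|t'-t|+|y|^2+|x'-x-\sigma(x)y|\Big).
\end{equation}

\noindent{\rm(ii)} $|\gamma(t,x)|\le C_R/\sqrt{1-t}$ for $|x|\le R$.

\noindent{\rm(iii)} For every initial condition $(t_0,x_0)$, the solution of \eqref{e.sde}, \eqref{e.bsde}
satisfies, quasi surely, $H_t=Z(t,X_t)$ for almost every $t$ and
\begin{equation}\label{e.main}
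K_t=\int_{t_0}^tG\big(\gamma(s,X_s)\big)\,ds-\frac12\int_{t_0}^t\gamma(s,X_s):d\la B\ra_s,\qquad t_0\le t\le1.
\end{equation}
\end{thm}

Taking $f=0$ and $g=0$, we obtain the representation of $G$-martingales.

\begin{cor}
Let Assumption \ref{a.data} hold, $t_0=0$ and $\xi=\varphi(X_1)$. Then, quasi surely,
\[
\E^G_t[\xi]=\E^G[\xi]+\int_0^tZ(s,X_s)\cdot dB_s+\frac12\int_0^t\gamma(s,X_s):d\la B\ra_s
-\int_0^tG\big(\gamma(s,X_s)\big)ds .
\]
\end{cor}

The corollary extends to Lipschitz functions of $X_{t_1},\dots,X_{t_k}$. One applies it on each
interval $[t_i,t_{i+1}]$, with the earlier values of $X$ as constant coordinates of the state.

The analytic part of Theorem \ref{t.main} is the following interior estimate.

\begin{thm}\label{t.interior}
Under Assumption \ref{a.F}, $\ |\sigma^TD^2u\,\sigma|(0,0)\le C(n,m,\alpha,N)$.
\end{thm}

We prove Theorem \ref{t.interior} in the next two subsections. Part (i) of Theorem \ref{t.main}
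follows from it by approximation; this is Proposition \ref{p.approx} of the Appendix.
The remaining subsections deduce (ii) and (iii) from that proposition.

\subsection{A coupling estimate}

Let Assumption \ref{a.F} hold. We extend $\sigma$ to $\R^n$ by a smooth cutoff equal to one on $O_{3/4}$.
We extend $a$ and $\mu$ by composing them with the projection onto $O_1$, and we put $c:=a^{1/2}$.
Let $W$ be an $m$-dimensional Brownian motion and
\[
dX^0_t=\sigma(X^0_t)c(t,X^0_t)\,dW_t+\mu(t,X^0_t)\,dt,\qquad X^0_0=0 .
\]
Let $\tau^0$ be the exit time of $X^0$ from $O_{1/4}$. Fix a unit vector $e\in\R^m$ and set
\[
\overline\Gamma(t):=\E\big[e\cdot\Gamma(t,X^0_t)e\ \mathbf 1_{\{t<\tau^0\}}\big],\qquad \kappa:=\alpha/30 .
\]
For constant $\sigma$ and $F=F(p,\gamma)$, convexity makes $e\cdot\Gamma e$ a supersolution of $\cL$.
The next lemma is a weak form of this property, which uses no second derivatives of the data.

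\begin{lem}\label{l.loop}
Let $0<\delta\le1/4$. Let $\lambda$ be a Lipschitz function on $\R$ which vanishes outside $[\delta^{1+3\kappa},\delta]$,
with $\int|\dot\lambda|\,dt\le2$ and $I:=\int t\,\dot\lambda^2dt\le1$. Then
\[
\int_0^\delta\overline\Gamma\,d(\lambda^2)\ \ge\ -C\sqrt I-C(1+M)\,\delta^{\kappa/2}.
\]
\end{lem}

\begin{proof}
Define
\[
\eps^2:=\delta^{1+4\kappa},\qquad \Delta:=\delta^{1-6\kappa},\qquad
\vartheta:=\delta/\Delta=\delta^{6\kappa},\qquad T:=\delta+\Delta\le1 .
\]
Since $\alpha/2=15\kappa$ and $\kappa\le1/60$,
\begin{equation}\label{e.scales}
\eps\sqrt{\vartheta\delta}=\eps^2\delta^\kappa,\qquad \Delta^{1+\alpha/2}\le\eps^2\delta^\kappa .
\end{equation}

\noindent\emph{Step 1. The coupling.}
We construct two processes starting from the origin,
\begin{align*}
dX&=\sigma(X)\,dU+\mu\,dt,& dU&=c\,dW-\beta\,dt,\\
dX'&=\sigma(X')\,dU'+\mu\,dt,& dU'&=cV\,dW,
\end{align*}
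with $U_0=U'_0=0$. In both lines $c$ and $\mu$ are evaluated at $(t,X_t)$, and $V_t$ is an orthogonal matrix. Put
\[
\zeta:=U'-U,\qquad J_t:=\int_0^tU'\,dU'^T-\int_0^tU\,dU^T .
\]
Then $d\zeta=\beta\,dt+c(V-I_m)dW$. Integration by parts and $VV^T=I_m$ give
\begin{equation}\label{e.J}
J_t=U'_t\zeta_t^T+\int_0^t\big(\zeta\,dU'^T-dU'\,\zeta^T\big)+\int_0^tc(V-I_m)c\,ds-\int_0^t\zeta\,d\zeta^T .
\end{equation}
On $[0,\delta]$ we take $V=I_m$, $\Lambda=0$ and $\beta=\eps\dot\lambda e$, so that $\zeta=\eps\lambda e$.
In particular $\zeta_\delta=0$, and $J_\delta$ is skew-symmetric by \eqref{e.J}. On $(\delta,T]$ we take
\[
\Lambda:=-J_\delta/\Delta,\qquad V:=\exp\big(c^{-1}\Lambda c^{-1}\big),\qquad \beta:=-\zeta/\delta .
\]
Given $\Lambda$, this is a Lipschitz system for $(X,X',\zeta)$. Since $c^{-1}\Lambda c^{-1}$ is skew-symmetric,
$V$ is orthogonal and
\begin{equation}\label{e.V}
|V-I_m|\le C|\Lambda|,\qquad |c(V-I_m)c-\Lambda|\le C|\Lambda|^2 .
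\end{equation}

\noindent\emph{Step 2. The distance between $X$ and $X'$.}
Let $\rho:=X'-X$ and $\varrho:=\rho-\sigma(X)\zeta$. Both vanish up to time $\delta^{1+3\kappa}$.
For $\delta^{1+3\kappa}\le t\le\delta$ we have $\eps\le\sqrt t$, and \eqref{e.J} gives $J_t=\cO(\eps\sqrt t)$.
On $(\delta,T]$ we have $\zeta_t=\int_\delta^t\exp(-\frac{t-s}{\delta})\,c(V-I_m)dW_s$. Hence, on this interval,
\begin{equation}\label{e.sizes}
\Lambda=\cO(\eps\sqrt\delta/\Delta),\qquad \zeta_t=\cO(\eps\vartheta),\qquad \beta_t=\cO(\eps/\Delta).
\end{equation}
Consider the increments over $[\delta,t]$ of the four terms in \eqref{e.J}.
The first two are $\cO(\eps\vartheta\sqrt\Delta)$. By \eqref{e.V}, the third is $(t-\delta)\Lambda+\cO(\eps^2\vartheta)$.
The fourth is $\cO(\eps^2\vartheta)$. As $\eps\le\sqrt\Delta$, we obtain
\[
J_t=\frac{T-t}{\Delta}\,J_\delta+\cO\big(\eps\sqrt{\vartheta\delta}\big),\qquad \delta\le t\le T .
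\]
The integral $\int_0^t\|\beta_s\|_{L^k}ds$ is at most $C_k\eps$, and it vanishes for $t\le\eps^2$.
So Lemma \ref{l.taylor} applies to $X$ and to $X'$. The terms $\int\mu\,ds$ cancel, and
\[
\varrho_t=(\sigma(0)-\sigma(X_t))\zeta_t+S_0[J_t]+\cO(t^{1+\alpha/2}).
\]
In view of \eqref{e.scales}, this yields $\rho_t=\cO(\eps)$ on $[0,T]$ and
\begin{equation}\label{e.rho}
\varrho_t=\cO\big(\eps\sqrt{t\wedge\delta}\big)\quad\text{for }t\le T,\qquad\quad
\varrho_T=\cO(\eps^2\delta^\kappa).
\end{equation}
We also record that
\begin{equation}\label{e.beta}
\int_0^\delta|\beta|^2dt\le\eps^2\delta^{-1-3\kappa}I\le\delta^\kappa,\qquad \E\int_0^T|\beta|^2dt\le C .
\end{equation}

\noindent\emph{Step 3. It\^o's formula.}
Let $\tau$ be the first time at which $|X|+|X'|+N|\zeta|\ge1/4$. Fourth moment bounds give
$\PP(\tau\le T)\le C\Delta^2$.
Before $\tau$, the drift of $|p(t,X_t)|^2$ is $\cL|p|^2-2p\cdot q\beta$. By \eqref{e.Lp2} and \eqref{e.beta},
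\begin{equation}\label{e.energy}
\E\int_0^{T\wedge\tau}|q(t,X_t)|^2dt\le C .
\end{equation}
Now consider
\[
\Xi_t:=u(t,X'_t)-u(t,X_t)-p(t,X_t)\cdot\rho_t,\qquad \Xi_0=0 .
\]
Primes refer to $(t,X'_t)$, and all other functions are evaluated at $(t,X_t)$.
The drift of $u'-u$ is $\cE+p\cdot\sigma\beta$, with $\cE$ as in \eqref{e.E}. Moreover
\[
dp=(\cL p-q\beta)\,dt+qc\,dW,\qquad d\rho=\sigma\beta\,dt+(\sigma'cV-\sigma c)\,dW .
\]
Using \eqref{e.Lp} with $v=\rho$, we find that the drift of $\Xi$ equals
\[
\cE+\rho\cdot w+\rho\cdot q\beta-\tr\big[q^T(\sigma'-\sigma-\partial_\rho\sigma)a\big]
-\tr\big[q^T\sigma'c(V-I_m)c\big].
\]
Here $\rho\cdot q\beta=\zeta\cdot\Gamma\beta+\varrho\cdot q\beta$. In the last term write
$q^T\sigma'=\Gamma+q^T(\sigma'-\sigma)$, and note that $\tr[\Gamma\Lambda]=0$ because $\Gamma$ is symmetric.
By \eqref{e.E} and \eqref{e.V}, the drift of $\Xi$ is therefore at most
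\begin{equation}\label{e.drift}
\zeta\cdot\Gamma\beta+C|q|\big(|\varrho||\beta|+|\rho||\Lambda|+|\rho|^{1+\alpha}\big)
+C(1+M)\big(|\Lambda|^2+|\rho|^{1/2}\big).
\end{equation}

\noindent\emph{Step 4. Conclusion.}
All integrals in the next display are stopped at $\tau$.
By the Cauchy--Schwarz inequality, \eqref{e.energy}, \eqref{e.sizes} and \eqref{e.rho},
\begin{align*}
\E\int_0^\delta|q||\varrho||\beta|\,dt&\le C\eps^2\sqrt I,\\
\E\int_\delta^T|q|\big(|\varrho||\beta|+|\rho||\Lambda|\big)dt&\le C\eps^2\sqrt\vartheta,\\
\E\int_\delta^T\big(|\zeta||\beta|+|\Lambda|^2\big)dt&\le C\eps^2\vartheta,\\
\E\int_0^T\big(|q||\rho|^{1+\alpha}+|\rho|^{1/2}\big)dt&\le C\big(\eps^{1+\alpha}\sqrt\Delta+\eps^{1/2}\Delta\big)
\le C\Delta^{1+\alpha/2}.
\end{align*}
On $\{\tau>T\}$, \eqref{e.hor} gives $|\Xi_T|\le C|\varrho_T|+C(1+M)|\zeta_T|^2$.
On $\{\tau\le T\}$ we use $|\Xi_\tau|\le C$. Thus $\E|\Xi_{T\wedge\tau}|\le C(1+M)\eps^2\delta^\kappa$.
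We integrate \eqref{e.drift}, divide by $\eps^2$ and obtain
\[
\E\int_0^{\delta\wedge\tau}\lambda\dot\lambda\ e\cdot\Gamma(t,X_t)e\,dt\ \ge\ -C\sqrt I-C(1+M)\delta^\kappa .
\]
Replacing $\tau$ by the exit time of $X$ from $O_{1/4}$ changes the left side by at most $CM\Delta^2$.
By Girsanov's theorem and \eqref{e.beta}, the laws of $X$ and $X^0$ on $[0,\delta]$ have relative entropy
at most $C\delta^\kappa$. Their total variation distance is then at most $C\delta^{\kappa/2}$.
So we may replace $X$ by $X^0$ at the cost $CM\delta^{\kappa/2}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t.interior}}

\noindent\emph{Step 1. A lower bound.}
For a small $\delta_0>0$, let $\delta_{k+1}:=\delta_k^{1+\kappa}$. On $[\delta_{k+1},\delta_k]$ set
\[
\phi_k(t):=\frac\pi2\,\frac{\log(t/\delta_{k+1})}{\log(\delta_k/\delta_{k+1})},\qquad
m_k:=\int_{\delta_{k+1}}^{\delta_k}\overline\Gamma\,d(\sin^2\phi_k).
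\]
Each $m_k$ is an average of $\overline\Gamma$, so $m_k\to e\cdot\Gamma(0,0)e$.
By \eqref{e.Lp2}, $\E\int_0^{1\wedge\tau^0}|q(t,X^0_t)|^2dt\le C$.
Hence $|m_0|\le C(\delta_0)$, with a constant that does not involve $M$.

Let $\lambda_k$ be equal to $\sin\phi_{k+1}$ on $[\delta_{k+2},\delta_{k+1}]$, to $\cos\phi_k$ on
$[\delta_{k+1},\delta_k]$, and to zero elsewhere. Then
$\int\overline\Gamma\,d(\lambda_k^2)=m_{k+1}-m_k$ and $\delta_{k+2}\ge\delta_k^{1+3\kappa}$. If $\delta_0$ is small,
\[
\int t\,\dot\lambda_k^2\,dt\le\frac{\pi^2}{2\log(\delta_k/\delta_{k+1})}
=\frac{\pi^2}{2\kappa(1+\kappa)^k|\log\delta_0|}\le(1+\kappa)^{-k}.
\]
We apply Lemma \ref{l.loop} with $\delta=\delta_k$ and sum over $k$:
\[
e\cdot\Gamma(0,0)e\ \ge\ -C(\delta_0)-CM\omega(\delta_0),\qquad \omega(\delta_0):=\sum_k\delta_k^{\kappa/2}.
\]
Note that $\omega(\delta_0)\to0$ as $\delta_0\to0$.

\medskip\noindent\emph{Step 2. An upper bound.}
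By \eqref{e.pde} and Assumption \ref{a.F}, $|F(x,u,Z,p,\Gamma)-F(x,u,Z,p,0)|\le C$.
The bounds on $F_\gamma$ then give $\tr\Gamma^+\le N^2\tr\Gamma^-+C$. Since $e$ was arbitrary, we can fix
$\delta_0$ so small that
\begin{equation}\label{e.absorb}
|\Gamma(0,0)|\le\tfrac14M+C .
\end{equation}

\noindent\emph{Step 3. Absorption of $M$.}
Let $\mathsf d(t,x):=\sqrt{1-t}\wedge(1-|x|)$ and $M^*:=\max\mathsf d|\Gamma|$, which is finite.
Take a point $(t_0,x_0)$ with $r:=\mathsf d(t_0,x_0)/2>0$.
On $[t_0,t_0+r^2]\times(x_0+O_r)$ we have $\mathsf d\ge r$, hence $r|\Gamma|\le M^*$.
Applying \eqref{e.absorb} after the scaling \eqref{e.scale} gives $r|\Gamma(t_0,x_0)|\le M^*/4+C$.
Therefore $M^*\le M^*/2+2C$, and $|\Gamma(0,0)|\le M^*\le4C$. \qed

\subsection{Absolute continuity of $K$}

We return to Assumption \ref{a.data} and to the solution of \eqref{e.sde}, \eqref{e.bsde}.
By Proposition \ref{p.approx}, $u$ is uniformly Lipschitz in $x$, and \eqref{e.expansion} holds
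with a continuous $Z$ of linear growth.

\begin{lem}\label{l.ac}
Under every $\PP\in\cP$, $H_t=Z(t,X_t)$ $dt\otimes\PP$-a.e.
Moreover $dK_t=k_t\,dt$, and $k$ is bounded by a constant $C(R,t_1)$ as long as $t\le t_1<1$ and $X$ has not left $O_R$.
\end{lem}

\begin{proof}
Take a partition of $[t_0,t_1]$, and write $\Delta$ for increments over one of its intervals.
By \eqref{e.expansion} with $y=\Delta B$, on $\{\sup|X|\le R\}$,
\[
|\Delta Y-Z\cdot\Delta B|\le C(R,t_1)\big(\Delta t+|\Delta B|^2+|\Delta X-\sigma(X)\Delta B|\big),
\]
and the last bracket is $\cO(\Delta t)$. Multiply by $|\Delta B|$, sum, and let the mesh tend to zero.
This gives $d\la Y,B\ra_t=\hat a_tZ(t,X_t)dt$, and so $H=Z(\cdot,X)$.

Let $\tau$ be the exit time of $X$ from $O_R$. The same inequality for the stopped processes,
together with \eqref{e.bsde}, gives
$\E^\PP[K_{s'\wedge\tau}-K_{s\wedge\tau}\,|\,\cF_s]\le C(R,t_1)(s'-s)$ for $s\le s'\le t_1$.
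Thus $C(R,t_1)s-K_{s\wedge\tau}$ is a continuous submartingale of finite variation, hence non-decreasing.
Since $K$ is monotone and continuous at $1$, it is absolutely continuous on $[t_0,1]$.
\end{proof}

\subsection{Tangent functions}

It remains to write $k_t$ as $G(\gamma)-\frac12\gamma:\hat a_t$, where $\gamma$ depends only on $(t,X_t)$.
For this we blow up $u$ on the nilpotent group $\GG:=\R\times\R^d\times\R^{d\times d}$ with product
\[
(s,y,J)(s',y',J'):=(s+s',\,y+y',\,J+J'+yy'^T).
\]
For $\bg=(s,y,J)$ let
\[
A(\bg):=yy^T-J-J^T,\qquad \pi(\bg):=(s,A(\bg)),\qquad \|\bg\|:=|s|+|y|^2+|J| .
\]
Then $\pi$ is a homomorphism onto $\R\times\Sy_d$. The \emph{lift} $\bB_s:=(s,B_s,\int_0^sB\,dB^T)$ satisfies
$\pi(\bB_s)=(s,\la B\ra_s)$. For a smooth function $w$ on $\GG$, the drift of $w(\bB_s)$ is
$\cA_{\hat a_s}w(\bB_s)$, where
\[
\cA_aw(\bg):=\partial_sw(\bg)+\tfrac12\,a:D^2_{y'}\big[w(\bg\,(0,y',0))\big]\big|_{y'=0}
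\]
is affine in $a$.

We equip $C(\GG)$ with a bounded metric for locally uniform convergence.
For $v\in C(\GG)$, let $\Pi v$ be obtained by subtracting the affine function of $y$ which agrees with $v$ at
$0$ and at the points $(0,e_i,0)$, $1\le i\le d$, where $(e_i)$ is the standard basis. Put $T_\bg v:=\Pi[v(\bg\,\cdot)]$, so that
$T_{\bg'}T_\bg=T_{\bg\bg'}$.

Let $\bx=(t,x)\in(0,1)\times\R^n$, and let $r$ run through $1,\frac12,\frac13,\dots$. Define
\begin{align*}
\Phi_{\bx,r}(\bg)&:=\Big(t+r^2s,\ x+r\sigma(x)y+r^2\big\{b(x)s+h(x):A(\bg)+S_x[J]\big\}\Big),\\
v_{\bx,r}&:=\Pi\big[r^{-2}u\circ\Phi_{\bx,r}+fs+g:A\big].
\end{align*}
Here $f,g$ are evaluated at $(x,u(\bx),Z(\bx))$, and $u$ is extended to be constant in time outside $[0,1]$.
We write $C(\bx)$ for constants of the form $C_R/\sqrt{1-t}$ with $R=\lceil|x|\rceil+1$.
We need three properties of these functions.

\medskip\noindent(T1) \emph{There is a vector $c$ with $|c|\le C(\bx)$ such that
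$|v_{\bx,r}(\bg)-c\cdot y|\le C(\bx)\|\bg\|$ whenever $2r^2|s|\le t\wedge(1-t)$.}
This is \eqref{e.expansion}.

\medskip\noindent(T2) \emph{If $\bg_r$ is bounded and $\bx_r=\Phi_{\bx,r}(\bg_r)+o(r^2)$, then
$v_{\bx_r,r}-T_{\bg_r}v_{\bx,r}\to0$ in $C(\GG)$.}
Indeed $\sigma(x_r)y'=\sigma(x)y'+rS_x[y_ry'^T]+o(r)$, so that
$\Phi_{\bx_r,r}(\bg')=\Phi_{\bx,r}(\bg_r\bg')+o(r^2)$ locally uniformly in $\bg'$.
It remains to recall that $u$ is Lipschitz near $\bx$ and that $Z$ is continuous.

\medskip\noindent(T3) \emph{Start the system \eqref{e.sde}, \eqref{e.bsde} at $\bx$, and let $\bB^r$ be the lift of
$r^{-1}(B_{t+r^2\cdot}-B_t)$. Uniformly in $\PP\in\cP$ and $s\in[0,1]$, and locally uniformly in $\bx$,}
\begin{gather*}
(t+r^2s,X_{t+r^2s})=\Phi_{\bx,r}(\bB^r_s)+\cO(r^{2+\alpha}),\\
\E^\PP\big[v_{\bx,r}(\bB^r_s)\big]=-r^{-2}\,\E^\PP\big[K_{t+r^2s}-K_t\big]+o(1).
\end{gather*}
The first line follows from Lemma \ref{l.taylor}. For the second, take expectations in \eqref{e.bsde}
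and use the first line, Lemma \ref{l.ac}, and the continuity and linear growth of $u$ and $Z$.

\begin{lem}\label{l.tangent}
The sequence $(v_{\bx,r})_r$ is relatively compact in $C(\GG)$. Let $\cV(\bx)$ be the compact set of its limit points.
Every $v\in\cV(\bx)$ has polynomial growth, and for $\bg\in\GG$, $s\in[0,1]$, $a\in\Theta$,
\begin{equation}\label{e.harmonic}
v(\bg)=\sup_{\PP\in\cP}\E^\PP[v(\bg\bB_s)],\qquad 0\le v(\bg)-\E^a[v(\bg\bB_s)]\le C(\bx)s .
\end{equation}
\end{lem}

\begin{proof}
By (T1) the sequence is locally bounded. Apply (T2) and (T1) at $\bx_r=\Phi_{\bx,r}(\bg)$. We get
\[
|v_{\bx,r}(\bg\bg')-v_{\bx,r}(\bg)-c_r(\bg)\cdot y'|\le C(\bx)\|\bg'\|+o(1)
\]
locally uniformly, with vectors $c_r(\bg)$ which are locally bounded. This gives the compactness.
In the limit it also gives the growth and, since $\E^a\|\bB_s\|\le Cs$, the last inequality in \eqref{e.harmonic}.

As $-K$ is a $G$-martingale and $\cP$ is invariant under Brownian scaling, (T3) shows that
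$\sup_\PP\E^\PP[v_{\bx_r,r}(\bB_s)]\to0$. Along a subsequence $v_{\bx_r,r}\to T_\bg v$, with the uniform bound (T1).
This proves the identity in \eqref{e.harmonic}, and with it the remaining inequality.
\end{proof}

Let $\cR(\bx)$ be the set of pairs $(a,k)\in\Theta\times\R$ such that, for all $v\in\cV(\bx)$ and $s\in[0,1]$,
\begin{equation}\label{e.regular}
T_\bg v\in\cV(\bx)\ \text{ whenever }\pi(\bg)=s(1,a),\qquad\text{and}\qquad \E^a[v(\bB_s)]=-sk .
\end{equation}
This set is compact, possibly empty, and its definition involves no choice of a model.
The next lemma shows that no model uses any other pairs.

\begin{lem}\label{l.preiss}
For every initial condition and every $\PP\in\cP$, we have $(\hat a_t,k_t)\in\cR(t,X_t)$ $dt\otimes\PP$-a.e.
\end{lem}

\begin{proof}
The function $\dist(v,\cV(\bx))=\liminf_r\dist(v,v_{\bx,r})$ is Borel in $\bx$ and $1$-Lipschitz in $v$.
Hence $\chi_j(\bx):=\sup_{r\le1/j}\dist(v_{\bx,r},\cV(\bx))$ is Borel, and it decreases to zero as $j\to\infty$.
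Let $(v^i)$ be dense in $C(\GG)$. Consider the countably many adapted processes
\[
\hat a_s,\qquad k_s,\qquad \chi_j(s,X_s),\qquad \dist(v^i,\cV(s,X_s)).
\]
By Fubini's theorem, almost every $t$ is almost surely a Lebesgue point of all of them.
Fix such a $t$, and let $\QQ$ be a regular conditional distribution of $\PP$ given $\cF_t$.
Outside a $\PP$-null set of conditioning paths, the following hold under $\QQ$.
The variables $\bx:=(t,X_t)$, $a:=\hat a_t$ and $k:=k_t$ are constant, and $t$ is still almost surely a Lebesgue point.
After time $t$, $B$ is a martingale with covariance rate in $\Theta$, and \eqref{e.sde}, \eqref{e.bsde} hold with finite moments.
In particular (T3) applies. Since $\int_0^1|\hat a_{t+r^2s}-a|\,ds\to0$, the law of $\bB^r$ converges to that of $\bB$ under $\PP^a$.

Let $v\in\cV(\bx)$, and restrict $r$ to a subsequence along which $v_{\bx,r}\to v$.
The variables $r^{-2}(K_{t+r^2s}-K_t)$ converge to $sk$. They are uniformly integrable, because by Lemma \ref{l.ac}
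they are bounded outside events whose probabilities decay faster than any power of $r$.
So (T3) and (T1) give $\E^a[v(\bB_s)]=-sk$.

Next let $\varsigma$ be an independent uniform variable on $[0,1]$, and let $\bx_r:=(t+r^2\varsigma,X_{t+r^2\varsigma})$.
By (T3) and (T2), $v_{\bx_r,r}$ converges in law to $T_{\bB_\varsigma}v$, with $\bB$ taken under $\PP^a$.
For $r\le1/j$ we have $\dist(v_{\bx_r,r},\cV(\bx_r))\le\chi_j(\bx_r)$, and $\chi_j(\bx_r)\to\chi_j(\bx)$ in probability.
Since $j$ is arbitrary, $\dist(v_{\bx_r,r},\cV(\bx_r))\to0$ in probability.
Moreover $\dist(\cdot,\cV(\bx_r))\to\dist(\cdot,\cV(\bx))$ in probability at each $v^i$, hence uniformly on compact sets.
By tightness, $\dist(v_{\bx_r,r},\cV(\bx))\to0$ in probability.
Therefore $T_{\bB_\varsigma}v\in\cV(\bx)$ almost surely.

At a positive time, the joint law of a Brownian motion and its L\'evy area has full support.
So the support of $\bB_\varsigma$ is $\{\bg:\pi(\bg)=s(1,a),\ 0\le s\le1\}$.
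Since $\bg\mapsto T_\bg v$ is continuous, \eqref{e.regular} follows.
\end{proof}

\begin{lem}\label{l.affine}
For every $\bx$ there is $\gamma\in\Sy_d$ with $|\gamma|\le C(\bx)$ such that
\begin{equation}\label{e.affine}
k=G(\gamma)-\tfrac12\gamma:a\qquad\text{for all }(a,k)\in\cR(\bx).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\cR(\bx)$ is not empty. It is the graph of a function $k(\cdot)$ on a set $\Theta_0\subset\Theta$.
Let $\cC$ be the convex cone generated by $\{1\}\times\Theta_0$, let $E$ be its linear span, and let $\HH:=\pi^{-1}(E)$.
Fix $v\in\cV(\bx)$. Any $\bg\in\pi^{-1}(\cC)$ is a finite product of elements of the kind appearing in
\eqref{e.regular}. Thus $T_\bg v\in\cV(\bx)$, and
\begin{equation}\label{e.cone}
\E^a[v(\bg\bB_s)]=v(\bg)-s\,k(a)\qquad\text{for }\pi(\bg)\in\cC,\ a\in\Theta_0,\ s\in[0,1].
\end{equation}

We first extend $k$ to an affine function. The group $\GG$ is the direct product of $\HH$ and of a
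subspace $E'$ of its centre $\{y=0\}$. Choose $\bg_0$ with $\pi(\bg_0)$ in the relative interior of $\cC$.
Let $\psi$ be a smooth probability density for the Haar measure of $\HH$, supported near $\bg_0$. Set
\[
w_\nu(\bg):=\int_\HH v(\nu\bh\bg)\,\psi(\bh)\,d\bh,\qquad \nu\in E' .
\]
The restriction of $w_\nu$ to $\HH$ is smooth, and its derivatives have polynomial growth and are continuous in $\nu$.
If $(1,a)\in E$, then $\bB$ stays in $\HH$ under $\PP^a$, so $\cA_a$ acts on functions on $\HH$. By \eqref{e.cone},
\begin{equation}\label{e.w0}
\cA_aw_0(\bg)=-k(a)\qquad\text{for }a\in\Theta_0\text{ and }\bg\in\HH\text{ with }|\pi(\bg)|\le\eps_0,
\end{equation}
where $\eps_0>0$ does not depend on $\psi$.
Let $w^\eps$ be the average of $w_\nu$ against a mollifier of radius $\eps$ on $E'$. It is smooth on $\GG$.
The function $\ell^\eps(a):=-\cA_aw^\eps(0)$ is affine, and $0\le\ell^\eps\le C(\bx)$ on $\Theta$ by \eqref{e.harmonic}.
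By \eqref{e.w0}, $\ell^\eps\to k$ on $\Theta_0$ as $\eps\to0$. Along a subsequence we obtain an affine function $\ell$ with
\[
0\le\ell\le C(\bx)\ \text{ on }\Theta,\qquad \ell=k\ \text{ on }\Theta_0 .
\]

We next arrange that $\min_\Theta\ell=0$. Suppose first that $\Theta$ lies in the affine hull of $\Theta_0$.
Then $\bB$ stays in $\HH$ under every $\PP\in\cP$, and \eqref{e.w0} holds for all $a\in\Theta$ with $\ell$ in place of $k$.
For some $s>0$ which is independent of $\psi$, It\^o's formula gives
\[
\E^\PP[w_0(\bB_s)]\le w_0(0)-s\min_\Theta\ell\qquad\text{for all }\PP\in\cP .
\]
Let $\psi$ concentrate at $\bg_0$ and take the supremum over $\PP$. By \eqref{e.harmonic}, $\min_\Theta\ell=0$.

Otherwise there is an affine function $\ell'$ which vanishes on $\Theta_0$ and satisfies
$\min_\Theta\ell'=-\max_\Theta|\ell'|=-1$. For some $\theta\in[0,C(\bx)]$ the function $\ell+\theta\ell'$ has minimum zero on $\Theta$,
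and we use it in place of $\ell$.

In both cases we can write $\ell(a)=\ell_0-\frac12\gamma:a$ on $\Theta$, with $|\gamma|\le C\max_\Theta|\ell|$.
The condition $\min_\Theta\ell=0$ says exactly that $\ell_0=G(\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Part (i) is Proposition \ref{p.approx}, and $H$ is identified in Lemma \ref{l.ac}.
We show that the matrix of Lemma \ref{l.affine} can be chosen measurably.

The elements $\bg$ in \eqref{e.regular} are $(s,y,\frac12(yy^T-sa)+L)$ with $L$ skew-symmetric.
It is enough to test rational $s,y,L$. So $(a,k)\in\cR(\bx)$ if and only if countably many conditions
\[
\limsup_{r\to0}\Big[\dist\big(T_\bg v_{\bx,r},\cV(\bx)\big)+\big|\E^a[v_{\bx,r}(\bB_s)]+sk\big|\Big]=0
\]
hold. Hence the graph of $\cR$ is Borel.
By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kechris}, a Borel set with $\sigma$-compact sections has a
Borel projection and a Borel selection.
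First, this shows that the set of pairs $(\bx,\gamma)$ for which \eqref{e.affine} fails is Borel.
The set of pairs satisfying \eqref{e.affine} and $|\gamma|\le C(\bx)$ is then Borel, and its sections are compact and non-empty.
Let $\gamma(\cdot)$ be a Borel selection, extended by zero at $t=0$. This gives (ii).

By Lemma \ref{l.preiss}, $k_t=G(\gamma(t,X_t))-\frac12\gamma(t,X_t):\hat a_t$ holds $dt\otimes\PP$-a.e., for every $\PP\in\cP$.
Both terms are pathwise integrable by (ii). Integrating in time gives \eqref{e.main}. \qed

\section{Appendix}

We first pass from the estimate for smooth solutions to the viscosity solution of \eqref{e.Gpde}.
We then show in which respects Theorem \ref{t.main} is sharp.

\subsection{Approximation}

Lipschitz continuity in time away from the maturity is known for control problems with
Lipschitz data; see Buckdahn, Cannarsa \& Quincampoix \cite{BCQ}. Step 2 below contains a proof for our equation.

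\begin{prop}\label{p.approx}
Under Assumption \ref{a.data}, $u$ is Lipschitz in $x$, uniformly in $t$.
Moreover \eqref{e.expansion} holds with a continuous function $Z$ satisfying $|Z(t,x)|\le C(1+|x|)$.
\end{prop}

\begin{proof}
\emph{Step 1. Regularization.}
Compose each of $b,h,\sigma,\varphi,f,g$ with the projection onto the ball of radius $j$, and mollify at scale $1/j$.
The resulting functions $b_j,\dots,g_j$ are bounded together with all their derivatives. They converge locally uniformly and
have the same Lipschitz constants. The $C^{1,\alpha}(O_R)$ norms of the $\sigma_j$ are bounded for $j>R+1$.
In this proof the index $j$ always refers to the approximation.
Let $G_j$ be the mollification of $G$ at scale $1/j$. It is smooth and convex, and $2DG_j\in\Theta$.

Let $m:=d+n$ and $\tilde\sigma_j:=(\sigma_j,\,j^{-1}I_n)$. For $\gamma\in\Sy_m$, let $\gamma'\in\Sy_d$ and $\gamma''\in\Sy_n$ be its diagonal blocks.
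For $z\in\R^m$, let $z'$ consist of its first $d$ entries. Define
\[
F_j(x,y,z,p,\gamma):=G_j\big(\gamma'+2h_j(x)\cdot p+2g_j(x,y,z')\big)+\tfrac12\tr\gamma''+b_j(x)\cdot p+f_j(x,y,z').
\]
With these data, \eqref{e.pde} is uniformly parabolic and convex in the Hessian.
By Krylov's existence theorem \cite[Section 6.4]{Krylov87}, it has a solution $u_j$ with $u_j(1,\cdot)=\varphi_j$ such that
$u_j$, $\partial_tu_j$, $Du_j$ and $D^2u_j$ are bounded and H\"older continuous on $[0,1]\times\R^n$.
By Schauder theory, $u_j$ is smooth for $t<1$.

\medskip\noindent\emph{Step 2. First derivatives.}
The constants below do not depend on $j$. The matrices $\partial_\gamma F_j$ are bounded and uniformly positive, and
\[
|\partial_yF_j|+|\partial_zF_j|\le C,\quad |\partial_xF_j|\le C(1+|p|),\quad
|\partial_pF_j|+|F_j(x,0,0,0,0)|\le C(1+|x|).
\]
Comparison with $\pm Ce^{C(1-t)}(1+|x|^2)^{1/2}$ gives $|u_j|\le C(1+|x|)$.
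We use the notation of Section \ref{s.pde} for $u_j$. Now $|w|\le C(1+|p|)$ in \eqref{e.Lp}, so that
$\cL|p|^2\ge C^{-1}|q|^2-C(1+|p|^2)$.
Let $\tilde X$ be the diffusion generated by $\cL$ and started at $(t,x)$.
It\^o's formula for $e^{Cs}(1+|p|^2)$ yields
\[
|Du_j(t,x)|^2+\E\int_t^1|q(s,\tilde X_s)|^2ds\le C .
\]
Differentiating the equation in time gives $\cL\,\partial_tu_j=-\partial_yF_j\,\partial_tu_j$. Hence
$|\partial_tu_j(t,x)|\le C\,\E|\partial_tu_j(s,\tilde X_s)|$ for each $s\in(t,1)$.
The equation itself gives $|\partial_tu_j|\le C(1+|x|)(1+|q|)$.
We average over $s$ and use the Cauchy--Schwarz inequality to obtain
\begin{equation}\label{e.ut}
|\partial_tu_j(t,x)|\le\frac{C(1+|x|)}{\sqrt{1-t}} .
\end{equation}
Thus $(u_j)$ is locally equicontinuous on $[0,1]\times\R^n$.
By the stability and uniqueness of viscosity solutions, $u_j\to u$ locally uniformly.

\medskip\noindent\emph{Step 3. Second derivatives.}
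Let $|x_0|\le R$ and $t_0<1$, and apply \eqref{e.scale} with $r=\frac12\sqrt{1-t_0}$.
By Step 2, for large $j$ the rescaled equation satisfies Assumption \ref{a.F} with $N=C_R$.
Theorem \ref{t.interior} gives $|\sigma_j^TD^2u_j\,\sigma_j|\le C_R/\sqrt{1-t}$ on $[0,1)\times O_R$.
Let $Z_j:=\sigma_j^TDu_j$. As in the proof of \eqref{e.hor},
\[
|u_j(t,x+\sigma_j(x)y)-u_j(t,x)-Z_j(t,x)\cdot y|\le\frac{C_R}{\sqrt{1-t}}\,|y|^2,\qquad |x|\le R,\ |y|\le1 .
\]
For $|y|>1$ the same inequality follows from the gradient bound. Taking $y$ small, we see that $(Z_j)$ is
locally uniformly Cauchy on $[0,1)\times\R^n$. Its limit $Z$ is continuous and has linear growth, and the inequality passes to the limit.

To obtain \eqref{e.expansion}, we move from $(t,x+\sigma(x)y)$ to $(t,x')$ by the gradient bound, and then to $(t',x')$ by \eqref{e.ut}.
In the last step we use $|x'|\le C_R(1+|y|^2+|x'-x-\sigma(x)y|)$.
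\end{proof}

\subsection{Examples}

In the first two examples $d=n=1$, $\Theta=[1,3]$, $f=g=0$ and $X=\la B\ra$.
The coefficients are constant, and
$u(t,x)=\max_{a\in\Theta}\varphi(x+a(1-t))$.

\begin{eg}[The payoff cannot be merely H\"older continuous]
For non-decreasing $\varphi$ we have $Y_t=\varphi(\la B\ra_t+3(1-t))$. Under $\PP^1$ this gives
$K_t=\varphi(3)-\varphi(3-2t)$.
For any $\theta<1$, we can take for $\varphi$ a $\theta$-H\"older Cantor function on $[1,3]$.
Then $K$ is singular and non-zero, so \eqref{e.peng} holds for no process $\eta$.
\end{eg}

\begin{eg}[The second order term cannot be taken in $\cM^1_G$]
Let $\varphi(x)=|x-2|$ and $L_t:=\la B\ra_t-2t$. Then $Y_t=|L_t|+1-t$ and $k=1-\sgn(L)\dot L$.
Since $G(\eta)-\frac12\eta\hat a=\frac12(|\eta|-\eta\dot L)$, the representation \eqref{e.main} holds with
$\gamma(t,x)=2\sgn(x-2t)$. On the line $x=2t$ either value $\pm2$ may be used, so $\gamma$ is not unique.

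Suppose that \eqref{e.peng} holds with some $\eta\in\cM^1_G$. We use oscillating volatilities, as in \cite{Song12,Song26}.
Let $\PP^\pm_j$ be the measures under which $\dot L_t=\pm(-1)^{\lfloor2jt\rfloor}$.
Under them $\pm L_t>0$ for almost every $t$, and therefore
\[
\mp1=\int_0^1k\,\dot L\,dt=\frac12\,\E^{\PP_j^\pm}\Big[\int_0^1\big(|\eta|\dot L-\eta\big)dt\Big].
\]
Both sequences of measures converge weakly to $\PP^2$. For a step process, and by density for every $\eta\in\cM^1_G$,
the right side converges to $-\frac12\E^{\PP^2}[\int_0^1\eta\,dt]$ for both signs. This is a contradiction.
\end{eg}

\begin{eg}[The rate and the positivity of $\Theta$]
Let $d=1$, $\Theta=[1,3]$ and $\xi=|B_1|$. Then $u$ solves the heat equation with variance $3$.
Under $\PP^1$ we have $k_t=\partial_{xx}u(t,B_t)$, which is of order $(1-t)^{-1/2}$ when $|B_t|\le\sqrt{1-t}$.
So the rate in Theorem \ref{t.main}(ii) is attained.
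If instead $\Theta=[0,1]$ and $\xi=-|B_1|$, then $Y_t=-|B_t|$ and $K$ is the local time of $B$ at zero.
Thus $\sigma$ may degenerate in Theorem \ref{t.main}, but $\Theta$ may not.
\end{eg}

\end{document}
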